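# Exact Ergodic Capacity of Correlated Amplify-and-Forward MIMO Multi-Hop Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact ergodic capacity of an amplify-and-forward (AF) MIMO relay chain with any number of hops and any finite numbers of antennas. Every hop is Rayleigh faded with arbitrary transmit and receive correlation. Every relay adds noise and applies an arbitrary fixed matrix, and only the destination has channel state information. Our main result is the density of an unordered eigenvalue of the equivalent channel. For $L$ hops, the density and the capacity are $(L-1)$-fold integrals of explicit functions, whatever the numbers of antennas. For two hops, the density has a closed form in Bessel functions whenever the relay noise covariance is a multiple of the relay receive correlation. The uncorrelated dual-hop theorem of Jin, McKay, Zhong and Wong is a special case. The proofs rest on an identity which carries the expected ratio of two characteristic polynomials across one hop. We also obtain the high SNR parameters, upper and lower bounds, and the capacity with a direct link.

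## I. Introduction

An AF relay retransmits a linear function of its received signal without decoding it. With multiple antennas, the end-to-end channel of a chain of such relays is a product of random matrices. The forwarded noise has a random covariance built from the same matrices. This coupling is the main obstacle to computing the ergodic capacity.

Much of the literature lets the numbers of antennas grow without bound. The correlated dual-hop channel was analyzed by the replica method in [1], and rigorous approximations for the mean and variance of its mutual information were given in [2]. Correlated chains with noiseless relays were treated in [3]. Uncorrelated chains with noisy relays were treated in [4]–[6].

For finite dimensions, Jin, McKay, Zhong and Wong [7] found the unordered eigenvalue density, and hence the capacity, for two uncorrelated hops and a scalar relay gain. Later work on two hops added a direct link [8], a Rician hop [9], and the distribution of the mutual information [10]. Exact results are also known for one doubly correlated hop [11]–[13], for noiseless products of uncorrelated matrices [14], and for single-antenna chains [15]. To our knowledge, no exact density or capacity has been available for a MIMO chain with three or more hops and noisy relays, or for two hops with unrestricted correlation and relay matrix.

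In this paper we solve both problems at once. The correlation, noise and relay matrices need not commute, and they may be singular or have repeated eigenvalues. Only the destination noise covariance must be invertible. The dual-hop case includes double-scattering channels with three correlation matrices, and links through a passive or active reflecting surface with any fixed phase configuration.

The derivation in [7] averages over the joint eigenvalue density of the second hop. We have no such density in the general model, so we track only the expected ratio of two characteristic polynomials. We show that this quantity obeys a closed linear recursion along the chain. Such ratios are the usual generating functions of the supersymmetry method [13], and their expansion coefficients are hook Schur functions (see [16]). Kieburg [17] averaged products of characteristic polynomials one factor at a time for noiseless matrix products. Claeys, Kuijlaars and Wang [18] transformed correlation kernels in a similar manner when the joint density is determinantal. What is new here is a recursion that remains closed under relay noise and non-commuting correlation, together with its explicit solution.

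Section II describes the system. Section III contains the random matrix results, which Sections IV and V apply to the capacity and to its bounds. Section VI concludes. The longer proofs are in the Appendices.

## II. System Model

Node $0$ is the source, nodes $1,\dots,L-1$ are relays, and node $L$ is the destination. Node $k$ has $n_k$ antennas. In time slot $k=1,\dots,L$, node $k$ receives

$$
\mathbf y_k=R_k^{1/2}X_kT_k^{1/2}\,\mathbf x_{k-1}+\mathbf n_k , \tag{1}
$$

and relay $k$ then sends $\mathbf x_k=F_k\mathbf y_k$. The $n_k\times n_{k-1}$ matrix $X_k$ has i.i.d. $\mathcal{CN}(0,1)$ entries, $\mathbf n_k\sim\mathcal{CN}(0,N_k)$, and $\mathbf x_0\sim\mathcal{CN}(0,\rho\Sigma)$. All of these are independent. The matrices $R_k,T_k,N_k,\Sigma$ are positive semidefinite (p.s.d.), and $N_L$ is invertible.

The relay matrices $F_k$ are deterministic. They may depend on $\rho$ and on the channel statistics, for example through a long-term power constraint. The destination knows the end-to-end channel and its noise covariance. As in [7], ergodic capacity means the ergodic rate for the prescribed input covariance.

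For $1\le k\le L-1$ define

$$
M_0=T_1^{1/2}\Sigma^{1/2},\qquad M_k=T_{k+1}^{1/2}F_kR_k^{1/2},\qquad M_L=N_L^{-1/2}R_L^{1/2}.
$$

We assume that none of these matrices is zero. Put

$$
A_0=0,\qquad A_k=T_{k+1}^{1/2}F_kN_kF_k^\dagger T_{k+1}^{1/2},\qquad B_k=M_kM_k^\dagger\quad(\text{also for }k=0). \tag{2}
$$

Starting from $Y_L=M_L^\dagger M_L$, define for $k=L-1,\dots,0$

$$
J_k=X_{k+1}^\dagger Y_{k+1}X_{k+1},\qquad Y_k=M_k^\dagger J_k(I+A_kJ_k)^{-1}M_k . \tag{3}
$$

To interpret (3), write $N_L^{-1/2}\mathbf y_L$ as $U_kT_{k+1}^{1/2}\mathbf x_k$ plus noise of covariance $\Omega_k$. Then $U_{L-1}=M_LX_L$, $\Omega_{L-1}=I$, and

$$
U_{k-1}=U_kM_kX_k,\qquad \Omega_{k-1}=\Omega_k+U_kA_kU_k^\dagger .
$$

If $J=U^\dagger\Omega^{-1}U$, then $U^\dagger(\Omega+UAU^\dagger)^{-1}U=J(I+AJ)^{-1}$. Hence $J_k=U_k^\dagger\Omega_k^{-1}U_k$ by induction, and the equivalent channel matrix is $Y_0=M_0^\dagger U_0^\dagger\Omega_0^{-1}U_0M_0$.

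The rank of $Y_0$ is that of $M_LX_LM_{L-1}\cdots X_1M_0$, which is almost surely $s=\min_k\operatorname{rank}M_k$. The ergodic capacity in b/s/Hz is therefore

$$
C(\rho)=\frac1L E\{\log_2\det(I+\rho Y_0)\}=\frac sL\int_0^\infty\log_2(1+\rho\lambda)f(\lambda)\,d\lambda , \tag{4}
$$

where $f$ is the p.d.f. of an unordered positive eigenvalue of $Y_0$.

We record three consequences of (3). The matrix $Y_{k+1}$ is independent of $X_{k+1}$. Since $0\preceq Y_k\preceq M_k^\dagger J_kM_k$, every $\|Y_k\|$ has finite moments. Finally, for $v\ge0$,

$$
\frac{\det(I+uY_k)}{\det(I+vY_k)}=\frac{\det\big(I+(A_k+uB_k)J_k\big)}{\det\big(I+(A_k+vB_k)J_k\big)} . \tag{5}
$$

## III. New Random Matrix Theory Results

Throughout, $\phi$ is an independent $\mathcal{CN}(0,I)$ vector of the appropriate size. The indices $i,j$ run over the nonnegative integers, and all sums over them are finite. For a square matrix $P$, define $e_j(P)$ and $\Theta_j(P)$ by

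$$
\det(I+zP)=\sum_je_j(P)z^j,\qquad \operatorname{adj}(I+zP)=\sum_j\Theta_j(P)z^j .
$$

For a p.s.d. matrix $Y$ with eigenvalues $y_l$, define

$$
b_Y(u,v)=\frac1{u-v}\left[\frac{\det(I+uY)}{\det(I+vY)}-1\right]=\sum_l\frac{y_l}{1+vy_l}\prod_{m<l}\frac{1+uy_m}{1+vy_m}. \tag{6}
$$

The second form follows by telescoping. It shows that $b_Y(u,v)=\sum_jb_{Y,j}(v)u^j$ is a polynomial in $u$, and that $b_Y(v,v)=\operatorname{tr}Y(I+vY)^{-1}$. It also shows that $b_{Y,j}$ and its derivative are bounded on $v\ge0$ by a polynomial in $\|Y\|$.

Two preliminary results lead to the density $f$. The first averages out one hop.

**Lemma 1.** *Let $X$ be $m\times n$ with i.i.d. $\mathcal{CN}(0,1)$ entries, let $Y$ be $m\times m$ p.s.d., and put $W=X^\dagger YX$. For any $n\times n$ matrix $P$ and any $n\times n$ p.s.d. matrix $Q$,*

$$
E\left\{\frac{\det(I+PW)}{\det(I+QW)}\right\}=1+\sum_j j!\,E\Big\{\phi^\dagger\Theta_j(P)(P-Q)\phi\;\,b_{Y,j}(\phi^\dagger Q\phi)\Big\}. \tag{7}
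$$

*Proof:* See Appendix I-A.

When $P$ and $Q$ are multiples of one matrix, the left side is the generating function evaluated in [13]. Lemma 1 allows unrelated $P$ and $Q$, as (5) requires. Moreover, its right side depends on $Y$ only through $b_Y$, and does so linearly.

Write $\bar b_k=E\{b_{Y_k}\}$, with coefficients $\bar b_{k,j}$. Apply (7) to (5) conditionally on $Y_{k+1}$, and cancel the factor $u-v$. This gives, for $v\ge 0$,

$$
\bar b_k(u,v)=\sum_jj!\,E\Big\{\phi^\dagger\Theta_j(A_k+uB_k)B_k\phi\;\,\bar b_{k+1,j}\big(\phi^\dagger(A_k+vB_k)\phi\big)\Big\}. \tag{8}
$$

The second lemma evaluates the average over $\phi$. For a Hermitian matrix $D$, put

$$
\Lambda(D,\tau)=\sum_{\kappa>0}\ \operatorname*{Res}_{t=-1/\kappa}\ \frac{e^{t\tau}\,(I+tD)^{-1}}{\det(I+tD)} , \tag{9}
$$

where $\kappa$ runs over the distinct positive eigenvalues of $D$. This is a finite sum of terms $\tau^le^{-\tau/\kappa}$ with matrix coefficients.

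**Lemma 2.** *(a) On $(0,\infty)$, the matrix-valued measure $E\{\phi\phi^\dagger\,1(\phi^\dagger D\phi\in d\tau)\}$ has density $\Lambda(D,\tau)$.*

*(b) Let $A$ and $B\neq0$ be $n\times n$ p.s.d., let $Z$ be any $n\times n$ matrix, and put $h_Z(x,y)=y^{-1}\operatorname{tr}[Z\Lambda(B-xA,x/y)]$. For $\operatorname{Re}y>0$ and $v\ge0$,*

$$
E\left\{\frac{\phi^\dagger Z\phi}{1+y\,\phi^\dagger(A+vB)\phi}\right\}=\int_0^\infty\frac{h_Z(x,y)}{1+vx}\,dx . \tag{10}
$$

*The function $h_Z$ is continuous in $x>0$. Both $\int_0^\infty|h_Z|\,dx$ and $\sup_x x|h_Z|$ are at most $c_n\|Z\|(\cos\arg y)^{-n-1}$, where $c_n$ depends only on $n$.*

*Proof:* See Appendix I-B.

To handle repeated eigenvalues, we associate with a p.s.d. matrix $Y$ the linear functionals

$$
\mathcal I_{Y,j}[h]=\frac1{2\pi\mathrm i}\oint h(y)\,b_{Y,j}(-1/y)\,\frac{dy}y . \tag{11}
$$

The contour lies in $\operatorname{Re}y>0$ and encircles the positive eigenvalues of $Y$. Thus $\mathcal I_{Y,j}[h]$ is a finite combination of values and derivatives of $h$ at these eigenvalues. If they are simple, then

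$$
\sum_ju^j\,\mathcal I_{Y,j}[h]=\sum_{y_l>0}h(y_l)\,y_l\prod_{m\ne l}\frac{1+uy_m}{1-y_m/y_l}.
$$

A superscript on $\mathcal I$ names the variable on which it acts. We can now state the main result.

**Theorem 1.** *Let $\Theta^{(k)}_{ij}$ be the coefficient of $u^iz^j$ in $\operatorname{adj}\big(I+z(A_k+uB_k)\big)$, and put*

$$
\mathcal K^{(k)}_{ij}(x,y)=\frac{j!}{y}\operatorname{tr}\Big[\Theta^{(k)}_{ij}B_k\,\Lambda\Big(B_k-xA_k,\frac xy\Big)\Big]. \tag{12}
$$

*For $x>0$ define*

$$
\nu_{L-1,i}(x)=\sum_j\mathcal I^{\,y}_{Y_L,j}\big[\mathcal K^{(L-1)}_{ij}(x,y)\big],\qquad
\nu_{k,i}(x)=\sum_j\int_0^\infty\mathcal K^{(k)}_{ij}(x,y)\,\nu_{k+1,j}(y)\,dy \tag{13}
$$

*for $k=L-2,\dots,0$. These integrals converge absolutely. Each $\nu_{k,i}$ is continuous and integrable, and satisfies*

$$
\bar b_{k,i}(v)=\int_0^\infty\frac{\nu_{k,i}(x)}{1+vx}\,dx,\qquad v\ge0. \tag{14}
$$

*The p.d.f. of an unordered positive eigenvalue of $Y_0$ is*

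$$
f(\lambda)=\frac1s\sum_i\frac{(-1)^i}{\lambda^{i+1}}\,\nu_{0,i}(\lambda). \tag{15}
$$

*Proof:* See Appendix I-C.

The kernel (12) vanishes unless $i\le j<n_k$. Each relay therefore contributes one triangular matrix and one scalar integration. The computation of $f$ involves no fixed-point equation, in contrast to the large-system results [1]–[6]. For two hops it is a single integral, for every choice of correlation and relay matrices.

The kernel simplifies when $A_k$ is a multiple of $B_k$. This always holds at the source. At a relay it holds, for all $F_k$ and $T_{k+1}$, if $N_k$ is a multiple of $R_k$. Examples are a noiseless relay, and a relay with white noise and uncorrelated receive antennas.

**Corollary 1.** *Suppose $A_k=aB_k$ with $a\ge0$. Then $\mathcal K^{(k)}_{ij}(x,y)=0$ for $ax\ge1$. For $ax<1$ and $i\le j$,*

$$
\mathcal K^{(k)}_{ij}(x,y)=\binom ji\frac{j!\,a^{j-i}}{y(1-ax)}\;g_{B_k,j}\Big(\frac{x}{y(1-ax)}\Big), \tag{16}
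$$

*where $0^0=1$ and*

$$
g_{B,j}(\tau):=\operatorname{tr}[\Theta_j(B)B\Lambda(B,\tau)]=\mathcal I^{\,\beta}_{B,j}\Big[\Big(j+\frac\tau\beta\Big)\frac{e^{-\tau/\beta}}\beta\Big]. \tag{17}
$$

*If in addition $B_k=\beta I_n$, then for $i\le j<n$,*

$$
\mathcal K^{(k)}_{ij}(x,y)=\binom ji\frac{a^{j-i}\beta^{j-n}}{(n-1-j)!}\cdot\frac{x^n}{(y(1-ax))^{n+1}}\exp\Big(-\frac x{\beta y(1-ax)}\Big). \tag{18}
$$

*Proof:* See Appendix I-D.

Equation (18) gives the finite-antenna solution of the uncorrelated multi-hop model of [4]–[6]. There the kernel is a constant matrix times a scalar function.

**Corollary 2.** *Let $L=2$ and $A_1=aB_1$, with $B_0$, $B_1$, $Y_2$ arbitrary. Then*

$$
f(\lambda)=\frac2s\sum_{i\le j}\frac{(-1)^i\,i!\,j!}{\lambda^{i+1}}\binom jia^{j-i}\;\mathcal I^{\,\sigma}_{B_0,i}\,\mathcal I^{\,\beta}_{B_1,j}\,\mathcal I^{\,\delta}_{Y_2,j}\big[\Phi_{ij}\big], \tag{19}
$$

*where, with $\omega=\sqrt{\lambda/(\sigma\beta\delta)}$ and $K_0,K_1$ the modified Bessel functions of the second kind,*

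$$
\Phi_{ij}=\frac{e^{-a\lambda/\sigma}}{\sigma\beta\delta}\Big[\Big(ij+\frac{ja\lambda}\sigma+\omega^2\Big)K_0(2\omega)+\Big(i+j+\frac{a\lambda}\sigma\Big)\omega K_1(2\omega)\Big].
$$

*Proof:* See Appendix I-E.

When $B_0$, $B_1$ and $Y_2$ are identity matrices, $Y_0$ has the law of the matrix in [7, Theorem 1]. Corollary 2 thus extends that theorem to three arbitrary matrices, and still needs only exponentials and Bessel functions. The case $a=0$ covers every double-scattering channel and every passive reflecting surface in model (1).

**Example 1.** For scalars $B_0=B_1=Y_2=1$, (19) gives

$$
f(\lambda)=2e^{-a\lambda}\big[K_0(2\sqrt\lambda)+a\sqrt\lambda\,K_1(2\sqrt\lambda)\big],
$$

in agreement with [7, Corollary 1].

For $L=1$ and $B_0=Y_1=I_2$, we have $\mathcal I_{I_2,0}[h]=2h(1)+h'(1)$ and $\mathcal I_{I_2,1}[h]=h(1)+h'(1)$. Then (18) gives $\nu_{0,0}=x^2(x-1)e^{-x}$ and $\nu_{0,1}=x^2(x-2)e^{-x}$. Hence $f(\lambda)=\frac12(\lambda^2-2\lambda+2)e^{-\lambda}$, the classical $2\times2$ Wishart density.

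## IV. Ergodic Capacity Analysis

From now on $L\ge2$.

### A. Exact Expression for Ergodic Capacity

Inserting (15) in (4) gives an $L$-fold integral. One integration can be carried out in general.

**Theorem 2.** *Let $p_j(\tau)=\mathcal I^{\,\sigma}_{B_0,j}[\sigma^{-1}e^{-\tau/\sigma}]$ and $\Psi(c)=c^{-1}e^{1/c}E_1(1/c)$, where $E_1$ is the exponential integral. Then*

$$
C(\rho)=\frac1{L\ln2}\sum_jj!\,\rho^{j+1}\int_0^\infty p_j(\tau)\,\bar b_{1,j}(\rho\tau)\,d\tau \tag{20}
$$

*and*

$$
C(\rho)=\frac1{L\ln2}\sum_jj!\,\rho^{j+1}\int_0^\infty\nu_{1,j}(y)\;\mathcal I^{\,\sigma}_{B_0,j}\big[\Psi(\rho\sigma y)\big]\,dy . \tag{21}
$$

*Proof:* See Appendix II-A.

For two hops, $\nu_{1,j}$ is a finite sum of residues. The fully correlated capacity (21) is then a single integral, just like the uncorrelated capacity in [7].

**Corollary 3.** *Suppose that in the first slot the destination also observes $R'^{1/2}X'T_1^{1/2}\mathbf x_0+\mathbf n'$. Here $X'$ has i.i.d. $\mathcal{CN}(0,1)$ entries, $\mathbf n'\sim\mathcal{CN}(0,N')$ with $N'$ invertible, and both are independent of everything else. Put $Y'=R'^{1/2}N'^{-1}R'^{1/2}$. Then (20) holds with $\bar b_1(u,v)$ replaced by*

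$$
\bar b_1(u,v)+b_{Y'}(u,v)+(u-v)\,\bar b_1(u,v)\,b_{Y'}(u,v).
$$

*Proof:* See Appendix II-A.

This extends the direct-link model of [8] to correlated chains of any length.

### B. High SNR Capacity Analysis

Let $\rho\to\infty$ with the matrices $F_k$ fixed, so that the relay powers grow in proportion to the source power.

**Corollary 4.** *The power offset $\mathcal L_\infty=-\int_0^\infty f(\lambda)\log_2\lambda\,d\lambda$, with $f$ given by (15), is finite, and*

$$
C(\rho)=\frac sL\big(\log_2\rho-\mathcal L_\infty\big)+o(1).
$$

*Proof:* See Appendix II-B.

Correlation and relay matrices thus affect the high SNR slope only through the ranks of the $M_k$.

## V. Bounds on the Ergodic Capacity

The two bounds of [7] carry over to the general chain.

**Theorem 3.** *The expected characteristic polynomial of the equivalent channel is*

$$
\chi(\rho):=E\{\det(I+\rho Y_0)\}=1+\sum_j(j+1)!\,e_{j+1}(B_0)\,\rho^{j+1}\int_0^\infty\nu_{1,j}(y)\,dy ,
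$$

*and*

$$
\frac sL\log_2\big(1+\rho\,2^{-\mathcal L_\infty}\big)\le C(\rho)\le\frac1L\log_2\chi(\rho).
$$

*Proof:* By (6), $\chi(\rho)=1+\rho\,\bar b_0(\rho,0)$. Evaluate $\bar b_0(\rho,0)$ by (8) and (14), using $A_0=0$ and $\operatorname{tr}[\Theta_j(B_0)B_0]=(j+1)e_{j+1}(B_0)$. The bounds are Jensen's inequality in (4), applied to the convex function $t\mapsto\log_2(1+\rho2^t)$ and to the concave logarithm. ∎

By Corollary 4, the gap in the lower bound vanishes at high SNR.

## VI. Conclusions

We have obtained the unordered eigenvalue density and the ergodic capacity of AF MIMO chains with arbitrary numbers of hops and antennas, Kronecker correlation on every hop, noisy relays and arbitrary fixed relay matrices. The number of integrations depends only on the number of hops. The method gives expectations of sums over eigenvalues. It does not give the outage probability, and it does not cover line-of-sight components. We have not studied the numerical conditioning of the alternating sums for large arrays.

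## Appendix I: Proofs of New Random Matrix Theory Results

### A. Proof of Lemma 1

By unitary invariance we may take $Y=\operatorname{diag}(y_l)$ and $Q=\operatorname{diag}(q_i)$. Then $W=\sum_ly_l\mathbf h_l\mathbf h_l^\dagger$ with independent $\mathbf h_l\sim\mathcal{CN}(0,I_n)$. Write

$$
\Delta=\det(I+zP),\qquad \Xi=\operatorname{adj}(I+zP),\qquad b=b_Y(z,t),\qquad r=\frac{\det(I+zY)}{\det(I+tY)}=1+(z-t)b .
$$

For polynomials in $z$, use the bilinear pairing $\langle\sum\alpha_jz^j,\sum\beta_jz^j\rangle=\sum j!\,\alpha_j\beta_j$. Multiplication by $z$ is adjoint to $\partial_z$ under this pairing. Denote the left side of (7) by $\mathcal Z$.

*1) The denominator.* Put $\mathbf g=Q^{1/2}\phi$ and $t=\mathbf g^\dagger\mathbf g=\phi^\dagger Q\phi$. Then

$$
\frac1{\det(I+QW)}=E_\phi\prod_le^{-y_l|\mathbf g^\dagger\mathbf h_l|^2}.
$$

The weights are at most one and the numerator is a polynomial, so we may fix $\phi$ and average over the $\mathbf h_l$ first. The $l$th weight turns the law of $\mathbf h_l$ into $(1+ty_l)^{-1}$ times the law $\mathcal{CN}(0,S_l)$, where

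$$
S_l=I-c_l\mathbf g\mathbf g^\dagger,\qquad c_l=\frac{y_l}{1+ty_l}.
$$

*2) The numerator.* If $\mathbf h$ has covariance $S$, then for any fixed matrix $V$,

$$
E\det(V+P\mathbf h\mathbf h^\dagger)=\det V+\operatorname{tr}[\operatorname{adj}(V)PS]=(1+\partial_w)\det(V+wPS)\big|_{w=0}.
$$

This is the mixed characteristic polynomial identity of [19]. Applying it to each $\mathbf h_l$ in turn, the mean of $\det(I+PW)$ under the new laws is

$$
\prod_l(1+\partial_{w_l})\,\det\Big(I+\sum_lw_ly_lPS_l\Big)\Big|_{w=0}.
$$

With $z=\sum_lw_ly_l$ and $\eta=\sum_lw_ly_lc_l$, the last determinant equals $\Delta-\eta\,\mathbf g^\dagger\Xi P\mathbf g$.

The differential operator adds up the coefficients of the square-free monomials in $w$. It therefore maps $z^j$ to $j!\,e_j(Y)$. It maps $\eta z^j$ to $j!\sum_ly_lc_l\,e_j(Y^{(l)})$, where $Y^{(l)}$ is $Y$ with $y_l$ deleted. Multiplying by $1/\det(I+tY)$ from step 1 gives

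$$
\mathcal Z=E_\phi\Big\{\langle\Delta,r\rangle-\Big\langle\mathbf g^\dagger\Xi P\mathbf g,\ r\sum_l\frac{y_l^2}{(1+zy_l)(1+ty_l)}\Big\rangle\Big\}.
$$

*3) Reduction to $b$.* Logarithmic differentiation gives

$$
(\partial_z+\partial_t)r=(t-z)\,r\sum_l\frac{y_l^2}{(1+zy_l)(1+ty_l)} .
$$

Also $(\partial_z+\partial_t)r=(z-t)(\partial_z+\partial_t)b$. The second argument of the last pairing is therefore $-(\partial_z+\partial_t)b$.

Since $\partial_z\Delta=\operatorname{tr}\Xi P$ and $z\Xi P=\Delta I-\Xi$, adjointness gives

$$
\langle\Delta,r\rangle=1+\langle\operatorname{tr}\Xi P-t\Delta,\ b\rangle,\qquad
\langle\mathbf g^\dagger\Xi P\mathbf g,\ \partial_zb\rangle=\langle t\Delta-\mathbf g^\dagger\Xi\mathbf g,\ b\rangle .
$$

The terms $t\Delta$ cancel, and we obtain

$$
\mathcal Z=1+E_\phi\big\{\langle\operatorname{tr}\Xi P-\mathbf g^\dagger\Xi\mathbf g,\ b\rangle+\langle\mathbf g^\dagger\Xi P\mathbf g,\ \partial_tb\rangle\big\}. \tag{22}
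$$

*4) Integration by parts.* The variables $\xi_i=|\phi_i|^2$ are independent standard exponentials, and $t=\sum_iq_i\xi_i$. The phases of the $\phi_i$ are independent and uniform, so only the diagonal terms of the quadratic forms contribute. In particular, $\mathbf g^\dagger\Xi\mathbf g$ may be replaced by $\phi^\dagger\Xi Q\phi$ in (22).

Let $h$ be a smooth function such that $h$ and $h'$ are bounded. Integration by parts in $\xi_i$ gives $E\{\xi_ih(t)\}=E\{h(t)+q_i\xi_ih'(t)\}$. Multiplying by $(\Xi P)_{ii}$ and summing over $i$,

$$
E\{\operatorname{tr}(\Xi P)\,h(t)+\mathbf g^\dagger\Xi P\mathbf g\;h'(t)\}=E\{\phi^\dagger\Xi P\phi\;h(t)\}.
$$

Use this for the coefficient of each $z^j$, with $h=b_{Y,j}$. Then (22) becomes $\mathcal Z=1+E\langle\phi^\dagger\Xi(P-Q)\phi,\,b\rangle$, which is (7). ∎

### B. Proof of Lemma 2

*(a)* The case $D=0$ is trivial, so let $D\ne0$. For purely imaginary $t$,

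$$
E\{\phi\phi^\dagger e^{-t\phi^\dagger D\phi}\}=\frac{(I+tD)^{-1}}{\det(I+tD)}. \tag{23}
$$

The right side is rational and vanishes at infinity. It is therefore a combination of terms $(1+t\kappa)^{-l}$, where $\kappa$ is a nonzero eigenvalue of $D$. Each term is the transform of a gamma density on the half-line with the sign of $\kappa$. For $\kappa>0$ that density is the residue of $e^{t\tau}(1+t\kappa)^{-l}$ at $t=-1/\kappa$. This proves (a).

*(b)* Write $\phi=\sqrt r\,\theta$. Here $\theta$ is uniform on the unit sphere, and $r$ is independent of $\theta$ with density $r^{n-1}e^{-r}/(n-1)!$. Computing the density in (a) in these coordinates gives

$$
\Lambda(D,\tau)=\frac1{(n-1)!}E\Big\{\theta\theta^\dagger\,\frac{\tau^n}{\delta^{n+1}}\,e^{-\tau/\delta}\,1(\delta>0)\Big\},\qquad\delta=\theta^\dagger D\theta . \tag{24}
$$

Both sides are holomorphic in $\operatorname{Re}\tau>0$, so (24) holds throughout that half-plane. It shows that $\Lambda$ is jointly continuous there, and p.s.d. for $\tau>0$.

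First let $y>0$. Put $\alpha=\theta^\dagger A\theta$ and $\beta=\theta^\dagger B\theta$, so that $\beta>0$ almost surely. The left side of (10) is

$$
E\Big\{\theta^\dagger Z\theta\int_0^\infty\frac{r^ne^{-r}\,dr}{(n-1)!\,(1+r\alpha y+vr\beta y)}\Big\}.
$$

Substitute $x=r\beta y/(1+r\alpha y)$. This maps $r>0$ bijectively onto the set of $x>0$ with $\delta:=\beta-x\alpha>0$, and

$$
r=\frac x{y\delta},\qquad 1+r\alpha y+vr\beta y=(1+r\alpha y)(1+vx),\qquad\frac{dr}{1+r\alpha y}=\frac{dx}{y\delta}.
$$

Comparison with (24) for $D=B-xA$ gives (10).

Taking $Z=I$ and $v=0$ shows that $\int h_I\,dx\le n$. Since $w^{n+1}e^{-w}$ is bounded for $w>0$, (24) also shows that $xh_I$ is bounded by a constant depending only on $n$.

Now let $\operatorname{Re}y>0$, and put $y'=|y|/\cos\arg y$, so that $1/y'=\operatorname{Re}(1/y)$. By (24),

$$
|h_Z(x,y)|\le\|Z\|(\cos\arg y)^{-n-1}h_I(x,y').
$$

This proves the two bounds. By Cauchy's formula and Fubini's theorem, the right side of (10) is then holomorphic in $\operatorname{Re}y>0$. So is the left side, and (10) extends to this half-plane. ∎

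### C. Proof of Theorem 1

*1) The destination.* By (6), $b_{Y,j}(t)$ is rational, vanishes at infinity, and has poles only at the points $-1/y_l$. Hence $b_{Y,j}(-1/y)/y$ is rational, vanishes at infinity, and has poles only at the positive eigenvalues of $Y$. Cauchy's formula at the exterior point $-1/t$ gives

$$
b_{Y,j}(t)=\mathcal I^{\,y}_{Y,j}\Big[\frac1{1+ty}\Big] \tag{25}
$$

for $t>0$. The case $t=0$ follows by continuity.

*2) The induction.* Take the coefficient of $u^i$ in (8):

$$
\bar b_{k,i}(v)=\sum_jj!\,E\Big\{\phi^\dagger\Theta^{(k)}_{ij}B_k\phi\;\,\bar b_{k+1,j}\big(\phi^\dagger(A_k+vB_k)\phi\big)\Big\}.
$$

If $k=L-1$, insert (25) for $\bar b_{L,j}=b_{Y_L,j}$. Otherwise insert (14) for $k+1$. In both cases $\bar b_{k+1,j}(t)$ is the integral of $(1+ty)^{-1}$ against a complex measure of finite total variation. That measure is carried by a compact contour in $\operatorname{Re}y>0$ or by the positive axis.

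Exchange this integral with the expectation, and apply (10) with $Z=j!\,\Theta^{(k)}_{ij}B_k$, for which $h_Z=\mathcal K^{(k)}_{ij}$. The bound on $\int|h_Z|\,dx$ is uniform on the support of the measure. Fubini's theorem therefore gives (14), with $\nu_{k,i}$ as in (13) and integrable. The bound on $x|h_Z|$ gives absolute convergence of (13) for each $x>0$, and continuity follows by dominated convergence.

*3) Inversion.* Let $\mu$ be the expected counting measure of the positive eigenvalues of $Y_0$. It has mass $s$ and a finite first moment. Since $\bar b_0(v,v)=E\operatorname{tr}Y_0(I+vY_0)^{-1}$, (14) gives

$$
\int\frac{x\,\mu(dx)}{1+vx}=\sum_iv^i\int_0^\infty\frac{\nu_{0,i}(x)}{1+vx}\,dx,\qquad v>0 .
$$

Set $v=-1/w$, divide by $w$, and continue analytically. For $w\notin[0,\infty)$,

$$
\int\frac{x\,\mu(dx)}{w-x}=\sum_i(-w)^{-i}\int_0^\infty\frac{\nu_{0,i}(x)}{w-x}\,dx .
$$

Fix a compact interval $\mathcal J\subset(0,\infty)$. The contributions of $x\notin\mathcal J$ are holomorphic in $w$ near the interior of $\mathcal J$. For $x\in\mathcal J$, the quotient $[(-w)^{-i}-(-x)^{-i}]/(w-x)$ is holomorphic in $w\ne0$, and is locally bounded uniformly in $x$. Consequently, the Cauchy transform of the measure

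$$
x\,\mu(dx)-\sum_i(-x)^{-i}\nu_{0,i}(x)\,dx ,
$$

restricted to $\mathcal J$, extends holomorphically across the interior of $\mathcal J$. By Stieltjes inversion, this measure vanishes there. Since $\mathcal J$ is arbitrary, $\mu/s$ has the density (15). ∎

### D. Proof of Corollary 1

The map $\Theta_j$ is homogeneous of degree $j$, so $\Theta_j(A_k+uB_k)=(a+u)^j\Theta_j(B_k)$. By (24), $\Lambda(cB,\tau)$ equals $c^{-1}\Lambda(B,\tau/c)$ for $c>0$ and vanishes for $c\le0$. Taking $c=1-ax$ gives (16).

For (17), note that (23) holds for $t\ge0$ when $D=B$ is p.s.d. Let $\beta_l$ be the eigenvalues of $B$, and put $r=\det(I+zB)/\det(I+tB)$. Then

$$
\sum_jz^j\int_0^\infty e^{-t\tau}g_{B,j}(\tau)\,d\tau=r\sum_l\frac{\beta_l}{(1+z\beta_l)(1+t\beta_l)}=\frac{(z\partial_z+t\partial_t)r}{z-t}=(1+z\partial_z+t\partial_t)\,b_B(z,t).
$$

By (25), the coefficient of $z^j$ is $\mathcal I^{\,\beta}_{B,j}[\,j(1+t\beta)^{-1}+(1+t\beta)^{-2}]$. Inverting the Laplace transform gives (17).

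If $B=\beta I_n$, then $\Theta_j(B)=\binom{n-1}j\beta^jI$. By (24), $\operatorname{tr}\Lambda(B,\tau)=\tau^ne^{-\tau/\beta}/((n-1)!\,\beta^{n+1})$. Substitution in (16) gives (18). ∎

### E. Proof of Corollary 2

Use (16) at both nodes in (13), and substitute $z=y/(1-ay)$. Then $1/y=a+1/z$ and $dy/(y(1-ay))=dz/z$, so

$$
\nu_{0,i}(\lambda)=i!\sum_{j\ge i}j!\binom jia^{j-i}\int_0^\infty g_{B_0,i}\Big(a\lambda+\frac\lambda z\Big)\;\mathcal I^{\,\delta}_{Y_2,j}\Big[\frac{g_{B_1,j}(z/\delta)}\delta\Big]\frac{dz}z .
$$

Insert (17), and put $p=\lambda/\sigma$, $q=1/(\beta\delta)$ and $c=i+a\lambda/\sigma$. The functionals take finitely many derivatives at positive points. They commute with the integral, because the integrand decays exponentially at both ends. What remains is $e^{-a\lambda/\sigma}/(\sigma\beta\delta)$ times

$$
\int_0^\infty\Big(c+\frac pz\Big)(j+qz)\,e^{-p/z-qz}\,\frac{dz}z=2\big[(cj+\omega^2)K_0(2\omega)+(c+j)\,\omega K_1(2\omega)\big].
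$$

Here $\omega^2=pq$, and we used $\int_0^\infty z^{m-1}e^{-p/z-qz}dz=2(p/q)^{m/2}K_m(2\sqrt{pq})$ [20, Eq. 3.471.9]. Now (15) gives (19). ∎

## Appendix II: Ergodic Capacity Proofs

### A. Proof of Theorem 2 and Corollary 3

Hold the $F_k$ fixed. The derivative of $E\{\ln\det(I+vY_0)\}$ in $v$ is $\bar b_0(v,v)$. By (8) with $A_0=0$, and Lemma 2(a),

$$
\bar b_0(v,v)=\sum_jj!\,v^j\int_0^\infty g_{B_0,j}(\tau)\,\bar b_{1,j}(v\tau)\,d\tau .
$$

By (17), $g_{B_0,j}=jp_j-\tau p_j'$. The function $p_j$ decays exponentially, while $\bar b_{1,j}$ and its derivative are bounded. Integration by parts therefore gives

$$
v^j\int_0^\infty g_{B_0,j}(\tau)\,\bar b_{1,j}(v\tau)\,d\tau
=v^j(j+1+v\partial_v)\int_0^\infty p_j(\tau)\,\bar b_{1,j}(v\tau)\,d\tau
=\partial_v\Big[v^{j+1}\int_0^\infty p_j(\tau)\,\bar b_{1,j}(v\tau)\,d\tau\Big].
$$

Integrating over $0\le v\le\rho$ proves (20). For (21), insert (14) and use

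$$
\int_0^\infty\frac{\sigma^{-1}e^{-\tau/\sigma}}{1+\rho y\tau}\,d\tau=\Psi(\rho\sigma y).
$$

The proof of (20) used only that $Y_1$ is p.s.d., has finite moments and is independent of $X_1$. With a direct link, the two observations have independent noises, so $J_0$ becomes

$$
X_1^\dagger Y_1X_1+X'^\dagger Y'X'=\tilde X^\dagger(Y_1\oplus Y')\tilde X ,
$$

where $\tilde X$ stacks $X_1$ and $X'$. The ratio $1+(u-v)b_Y$ is multiplicative over direct sums, and $Y'$ is deterministic. Taking expectations proves Corollary 3. ∎

### B. Proof of Corollary 4

Let $H=U_0M_0$. The product of the positive eigenvalues of $Y_0$ is

$$
e_s(Y_0)\ge\|\Omega_0\|^{-s}\,e_s(H^\dagger H).
$$

Here $\|\Omega_0\|$ has finite moments, and $e_s(H^\dagger H)$ is a nonzero polynomial in Gaussian variables. A nonzero polynomial $\pi$ of degree $d$ in Gaussian variables satisfies $\Pr\{|\pi|\le\varepsilon\}=O(\varepsilon^{1/d})$ [21]. Hence $E\{\ln e_s(Y_0)\}>-\infty$. Since $f$ also has a finite mean, $\int f\,|\ln\lambda|\,d\lambda<\infty$.

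By (4),

$$
C(\rho)-\frac sL\log_2\rho=\frac sL\int_0^\infty f(\lambda)\log_2(\lambda+1/\rho)\,d\lambda ,
$$

and the result follows by dominated convergence. ∎
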